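\documentclass[12pt,twoside]{amsart}
\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{{\widehat{\mathbb Z}}}
\newcommand{\G}{\Gamma}
\newcommand{\kG}{{\check\Gamma}}
\newcommand{\kC}{{\check C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\kL}{{\check{\mathcal L}}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\kP}{{\check{\mathcal P}}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
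\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[Rigidity of the procongruence pants complex]
{A short proof of the rigidity of the procongruence pants complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boggi and Funar proved that the image of the procongruence mapping class group has finite index in the
automorphism group of the procongruence pants complex. We give a short topological proof of this
theorem, in its sharp form. We show that every continuous automorphism, once corrected by an element
of the completed group, preserves the ordinary pants graph. The argument also applies to the full
profinite completion, in every genus.
\bigskip

\noindent {\bf AMS Math Classification:} 57K20, 20E18, 57M10, 14G32.
\end{abstract}

\maketitle

\section{Introduction}
Let $S=S_{g,n}$ be a connected oriented surface of genus $g$ with $n$ punctures, and assume that its
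\emph{modular dimension} $d=d(S)=3g-3+n$ is at least $2$. We write $\Map(S)$ for the extended mapping
class group and $\G(S)$ for its orientation preserving subgroup. These groups act on the \emph{pants
graph} $C_P(S)$, which has a vertex for each pants decomposition and an edge for each elementary move.
By a theorem of Margalit (cf.\ \cite{M}), every automorphism of $C_P(S)$ comes from $\Map(S)$.

Taking the inverse limit of the quotients by congruence levels, one obtains the \emph{procongruence
mapping class group} $\kG(S)$ and the \emph{procongruence pants graph} $\kC_P(S)$, also called the
procongruence pants complex. The analogous completion of the curve complex carries an action of the
absolute Galois group of the rationals. Boggi and Funar showed that the pants graph, in contrast,
remains rigid after completion. Their main result, on which their anabelian applications rest, is the
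following (cf.\ Theorem~A and Theorem~8.1 in \cite{BF1}):

\begin{customtheorem}{A}
Let $d(S)>1$ and let $O(S)$ be the finite set of topological types of $(d(S)-1)$-multicurves on $S$.
Then the action of $\kG(S)$ on $\kC_P(S)$ gives rise to an exact sequence:
\[1\to\Inn(\kG(S))\to\Aut(\kC_P(S))\to\prod_{O(S)}\{\pm1\}.\]
\end{customtheorem}

For $S=S_{1,2}$, the statement in \cite{BF1} is restricted to the automorphisms which preserve the set
of separating curves. The proof given there starts by recovering the procongruence curve complex from
$\kC_P(S)$ and showing that topological types are preserved, which relies on the structure theory
developed by Boggi in \cite{B}. An automorphism is then turned into a tower of holomorphic maps
between $1$-dimensional boundary strata of compactified level structures. These maps are lifted to a
bordification of Teichm\"uller space, where Margalit's theorem applies.

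In Section~2 of \cite{BF2}, starting from Theorem~A, the same authors showed that the signs always
agree and that the restriction for $S_{1,2}$ is unnecessary. A related statement of Lochak (cf.\
Theorem~7.1 in \cite{Lo}) concerns a richer object than the graph, namely the system of orbifold
quotients of the $2$-dimensional pants complex (cf.\ the introduction of \cite{BF2}).

The purpose of this paper is to give a direct proof of Theorem~A, in the sharp form of \cite{BF2}. It
uses neither moduli spaces nor the procongruence curve complex, and no result of \cite{BF1} or
\cite{BF2}. We prove:

\begin{customtheorem}{B}
For $d(S)>1$, every continuous automorphism of $\kC_P(S)$ is the product of an element of $\kG(S)$ and
an element of $\Map(S)$, and there is an exact sequence:
\[1\to Z(\G(S))\to\kG(S)\to\Aut(\kC_P(S))\to\{\pm1\}\to1.\]
The same holds for the full profinite completions of $\G(S)$ and $C_P(S)$.
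\end{customtheorem}

Here $Z(G)$ is the center of a group $G$. The last assertion does not depend on the congruence
subgroup property. To pass from Theorem~B to Theorem~A, one only has to rewrite $\kG(S)/Z(\G(S))$ as
$\Inn(\kG(S))$. For this, and for nothing else, we quote the determination of the center of $\kG(S)$
from \cite{HM}.

The idea of the proof is as follows. Through each vertex of $C_P(S)$ pass $d$ Farey subgraphs. In
$\kC_P(S)$, these are accompanied by their translates under powers $\tau_\alpha^a$ of Dehn twists, with
$a\in\ZZ$, and automorphisms permute the translates. So, after correcting an automorphism by an element
of $\kG(S)$, we may assume that the $d$ Farey subgraphs through one vertex are sent into $C_P(S)$.
Squares and pentagons carry this property to the neighbouring vertices. The corrected automorphism
therefore preserves $C_P(S)$, and Margalit's theorem concludes.

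All of this rests on a single fact (cf.\ Proposition~\ref{twisting}). If two curves $\beta$ and $\gamma$
cross $\alpha$, and some element of $\kG(S)$ moves $(\tau_\alpha^a\beta,\gamma)$ to a pair of ordinary
curves, then $a$ is an integer. The reason is that, in a suitable finite covering, a certain algebraic
intersection number is a nonconstant affine function of $a$ and is confined to a finite set of
integers.

Several ideas are borrowed. Recognizing Farey subgraphs from their triangles, and comparing them along
short cycles, is Margalit's method in \cite{M}; the first half of it also appears in Section~6 of
\cite{BF1}. Pentagons are used on $S_{0,5}$ and $S_{1,2}$ by Luo in \cite{Lu}. Our normalization at one
vertex is a profinite counterpart of the choice of a marking in the sense of \cite{MM}. Algebraic
intersection numbers in finite coverings have been used to study curves from the profinite point of
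view in \cite{BZ} and, recently, in \cite{WX}.

The paper is organized as follows. Section~\ref{definitions} fixes the notation, and
Section~\ref{topological} contains what we need about the ordinary pants graph. The fact on profinite
twists is proved in Section~\ref{twists} and applied to Farey subgraphs in Section~\ref{leaves}.
Theorems~A and~B are proved in Section~\ref{automorphisms}.

\section{Definitions}\label{definitions}

\subsection{}
The surface $S$ is fixed from now on, and we write $\G$, $\kG$, $C_P$, $\kC_P$ without mentioning it.
A \emph{curve} is an isotopy class of essential nonperipheral simple closed curves. Two curves
\emph{cross} if their geometric intersection number $i(\alpha,\beta)$ is positive. A
\emph{$k$-multicurve} is a set of $k$ curves no two of which cross, and a \emph{pants decomposition} is
a $d$-multicurve. We denote by $\cL$ the set of curves and by $\cP$ the set of pants decompositions.

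The Dehn twist about $\alpha$ is denoted by $\tau_\alpha$. Recall that the twists about the curves of
$P\in\cP$ commute and generate a finite index subgroup of the stabilizer $\G_P$. We refer to \cite{FM}
for this and other standard facts on surfaces.

\subsection{}\label{farey}
If $\sigma$ is a $(d-1)$-multicurve, then $S\ssm\sigma$ has exactly one component of positive modular
dimension, of type $(1,1)$ or $(0,4)$. The \emph{Farey subgraph} $F_\sigma$ has for vertices the pants
decompositions containing $\sigma$. Two of them are adjacent when their remaining curves meet once, in
the first case, or twice, in the second. This is a copy of the Farey graph. In particular, any two of
its edges are joined by a chain of triangles in which consecutive triangles share an edge.

The \emph{pants graph} $C_P$ is the union of the graphs $F_\sigma$. Each of its edges and triangles
lies in exactly one Farey subgraph. The $d$ Farey subgraphs through a vertex $P$ are
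\[F(P,\alpha):=F_{P\ssm\{\alpha\}},\qquad\mbox{for }\alpha\in P.\]
For $\beta\in P$, the twist $\tau_\beta$ preserves $F(P,\alpha)$, and it fixes $F(P,\alpha)$ pointwise
if and only if $\beta\neq\alpha$.

\subsection{}\label{levels}
Put $\Pi=\pi_1(S)$. For $K$ a characteristic subgroup of finite index of $\Pi$, the \emph{geometric
level} $\G_K$ is the kernel of $\G\to\Out(\Pi/K)$. Let $\{\G^\lambda\}$ be the family of geometric
levels and put $\kG:=\varprojlim\G/\G^\lambda$. This is the closure of $\G$ in $\Out(\widehat\Pi)$,
where $\G$ embeds by \cite{G}.

For the full profinite completion, one takes instead for $\{\G^\lambda\}$ the family of all finite
index subgroups of $\G$ which are normal in $\Map(S)$. This family contains the geometric levels, and
everything up to the end of Section~\ref{proofB} applies verbatim to either choice.

\subsection{}
For a $\G$-set $X$ with finitely many orbits, put $\check X:=\varprojlim X/\G^\lambda$. An orbit
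$\G/\G_x$ completes to $\kG/\overline{\G_x}$, and $\check X$ is the disjoint union of these coset
spaces. Thus every point of $\check X$ is a $\kG$-translate of a point of $X$. Moreover, if $hx=y$ in
$\check X$, with $h\in\kG$ and $x,y\in X$, then $h\in\overline{\G_y}f$ for some $f\in\G$ with $fx=y$.

In this way, we obtain the profinite sets $\kL$ and $\kP$. The \emph{procongruence pants graph}
$\kC_P$ has vertex set $\kP$. Its edges are the $\kG$-translates of the edges of $C_P$ or, equivalently,
the limits of such edges. By $\Aut(\kC_P)$ we mean the group of graph automorphisms which are
homeomorphisms of $\kP$. Since each $\G^\lambda$ is normal in $\Map(S)$, the group $\Map(S)$ also acts
on $\kC_P$, and it normalizes the image of $\kG$.

\subsection{}
The powers $\tau_\alpha^a\in\kG$ are defined, by continuity, for all $a\in\ZZ$. We apply the above
description of $h$ to $X=\cL$ and to $X=\cP$. Since $\G_\beta$ centralizes $\tau_\beta$, we get, for
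$\alpha,\beta\in\cL$:
\begin{equation}\label{conjugation}
h\alpha=\beta\mbox{ in }\kL\quad\Longrightarrow\quad h\tau_\alpha h^{-1}=\tau_\beta.
\end{equation}
Since the twists have finite index in $\G_P$, we get, for $P_0,P\in\cP$:
\begin{equation}\label{stabilizer}
hP_0=P\mbox{ in }\kP\quad\Longrightarrow\quad h=\Big(\prod_{\alpha\in P}\tau_\alpha^{a_\alpha}\Big)f,
\quad\mbox{with }a_\alpha\in\ZZ,\ f\in\G,\ fP_0=P.
\end{equation}

The \emph{curves of a vertex} $v=hP$ of $\kC_P$ are the elements $h\alpha\in\kL$, for $\alpha\in P$. By
\eqref{stabilizer}, they depend only on $v$. We write $x\in v$ when $x$ is a curve of $v$. We will not
need to know that $v$ is determined by its curves.

\section{Rigidity and pentagons in the pants graph}\label{topological}
We use two classical results on $C_P$. The first is due to Hatcher and Thurston (cf.\ \cite{HT} and
\cite{HLS}), the second to Margalit (cf.\ Theorems~1 and~2 in \cite{M}):

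\begin{theorem}\label{classical}For $d(S)>1$, we have:
\begin{enumerate}
\item The graph $C_P$ is connected.
\item The homomorphism $\Map(S)\to\Aut(C_P)$ is surjective. Its kernel is $Z(\G)$, which is generated
by the hyperelliptic involution for $S=S_{1,2},S_{2,0}$ and is trivial otherwise.
\end{enumerate}
\end{theorem}

We also need a way to compare the graphs $F(P,\alpha)$ as $P$ moves in a Farey subgraph.

\begin{definition}\label{linked}
Let $\sigma$ be a $(d-1)$-multicurve and $\alpha\in\sigma$. Two distinct vertices $P,P'$ of $F_\sigma$
are \emph{$\alpha$-linked} if there are vertices $Q\neq P$ of $F(P,\alpha)$ and $Q'\neq P'$ of
$F(P',\alpha)$, and a pants decomposition $R$ which shares at least $d-1$ curves with each of $Q$
and~$Q'$.
\end{definition}

\begin{lemma}\label{pentagons}
Any two vertices of $F_\sigma$ are joined by a finite sequence of vertices of $F_\sigma$ in which
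consecutive terms are $\alpha$-linked.
\end{lemma}

\begin{proof}
Put $\rho=\sigma\ssm\{\alpha\}$, and let $P=\sigma\cup\{\beta\}$ and $P'=\sigma\cup\{\beta'\}$ be
distinct. Suppose that $\delta,\delta'\neq\alpha$ are curves of $S\ssm\rho$ such that $\delta$ is
disjoint from $\beta$, $\delta'$ is disjoint from $\beta'$, and $\delta,\delta'$ are disjoint or equal.
Here disjoint curves are understood to be distinct. Then $P$ and $P'$ are $\alpha$-linked: take
$Q=\rho\cup\{\delta,\beta\}$ and $Q'=\rho\cup\{\delta',\beta'\}$, with $R=\rho\cup\{\delta,\delta'\}$ if
$\delta\neq\delta'$ and $R=Q$ otherwise.

If $S\ssm\rho$ has two components of modular dimension $1$, then $\alpha$ lies in one of them and
$\beta,\beta'$ lie in the other. We take for $\delta=\delta'$ any other curve in the component of
$\alpha$.

Otherwise, all curves of $S\ssm\rho$ lie in one component, of type $(0,5)$ or $(1,2)$. The conditions
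on $\delta,\delta'$ involve only disjointness, and there is a bijection between the curves of $S_{1,2}$
and those of $S_{0,5}$ which preserves disjointness in both directions (cf.\ Lemma~2.1(a) in
\cite{Lu}). So we may work in $S_{0,5}$. There, the curves disjoint from $\alpha$ form a Farey graph,
which is connected, and so it is enough to treat the case $i(\beta,\beta')=2$. Up to a homeomorphism,
the punctures are then the consecutive vertices $p_1,\dots,p_5$ of a convex pentagon, and
$\beta,\beta',\alpha$ surround the sides $p_1p_2$, $p_2p_3$, $p_4p_5$. We take for $\delta$ and
$\delta'$ the curves surrounding the sides $p_3p_4$ and $p_5p_1$.
\end{proof}

\section{Profinite powers of Dehn twists}\label{twists}

\begin{definition}
A pair of elements of $\kL$ is \emph{integral} if it is of the form $(h\delta,h\varepsilon)$, for some
$h\in\kG$ and $\delta,\varepsilon\in\cL$.
\end{definition}

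The only profinite input in the proof of Theorem~B is the following:

\begin{proposition}\label{twisting}
Let $\alpha,\beta,\gamma$ be curves such that $\beta$ and $\gamma$ both cross $\alpha$, and let
$a\in\ZZ$. If the pair $(\tau_\alpha^a\beta,\gamma)$ is integral, then $a\in\Z$.
\end{proposition}

\begin{proof}
By a \emph{lift} of a curve to a finite covering of $S$, we mean an oriented component of its inverse
image. The algebraic intersection number is denoted by $\langle\ ,\ \rangle$.
\smallskip

\noindent\emph{Step 1: a first covering.}
Give $S$ a complete hyperbolic metric of finite area and represent the three curves by geodesics. Then
$\alpha$ cuts $\beta$ and $\gamma$ into finitely many arcs. Lift each arc to $\mathbb H^2$. Two
distinct geodesic lines meet at most once, so the endpoints of the lifted arc lie on distinct lines $A$
and $xA$ over $\alpha$, where $x\in\Pi$. If $t$ generates the stabilizer of $A$, then $[x,t]\neq1$,
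because $xtx^{-1}$ has axis $xA$.

Since $\Pi$ is residually finite, it has a normal subgroup $H$ of finite index which contains none of
these finitely many commutators. Then $x\notin H\langle t\rangle$, so that $A$ and $xA$ have distinct
images in $S_1:=\mathbb H^2/H$. The covering $S_1\to S$ being normal, we conclude:
\begin{itemize}
\item[$(\ast)$] every lift to $S_1$ of one of the arcs joins two distinct components of the inverse
image of $\alpha$.
\end{itemize}

All lifts of $\alpha$ to $S_1$ have the same degree $k$ over $\alpha$. Write $a=r+kb$, with $r\in\Z$
and $b\in\ZZ$. The twist $\tau_\alpha^r$ changes the arcs only by sliding their endpoints along
$\alpha$, and this does not affect $(\ast)$. So we may replace $\beta$ by $\tau_\alpha^r\beta$ and assume
that $a=kb$.
\smallskip

\noindent\emph{Step 2: a second covering.}
We construct a finite covering $S'\to S$, in which the components $\alpha_1,\dots,\alpha_s$ of the
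inverse image of $\alpha$ all have degree $k$, and lifts $\beta',\gamma'$ of $\beta,\gamma$ such that
\begin{equation}\label{nonzero}
m:=\sum_{j=1}^s\langle\beta',\alpha_j\rangle\langle\alpha_j,\gamma'\rangle\neq0.
\end{equation}

Let $Y_1$ be the graph dual to the inverse image of $\alpha$ in $S_1$, and let $S_1\to Y_1$ be the usual
collapsing map, which has connected fibers. The deck group is transitive on the edges of $Y_1$. Hence
there are lifts of $\beta$ and $\gamma$ to $S_1$ whose closed edge paths in $Y_1$ share an edge. By
$(\ast)$, these paths never backtrack. They therefore lift to two lines $U$ and $V$, with a common edge,
in the universal covering tree of $Y_1$.

Let $\ell$ be a common multiple of the lengths of the two closed paths. Rolling up $U$ and $V$ with
period $\ell$ gives two circles $u$ and $v$ immersed in $Y_1$. If $U\cap V$ is infinite, then $U=V$ by
periodicity, and we identify $u$ with $v$. Otherwise, $U\cap V$ is a finite segment; we then take $\ell$
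greater than its length and glue $u$ to $v$ along it. In both cases, we obtain a finite graph
$W=u\cup v$ with an immersion $W\to Y_1$.

Such an immersion extends to a finite covering $Y\to Y_1$, by the construction of Hall and Stallings
(cf.\ Section~6 in \cite{St}). Indeed, add vertices to $W$ until all fibers over vertices have the same
size. The edges of $W$ over a given edge of $Y_1$ define a partial bijection between two such fibers,
which we complete to a bijection by adding edges. Then let $Y$ be the component containing $W$.

Let $S'\to S_1$ be the pull-back of $Y\to Y_1$. The graph dual to the inverse image of $\alpha$ in $S'$
is $Y$, and each $\alpha_j$ still has degree $k$. The embedded circles $u$ and $v$ are the edge paths of
lifts $\beta'$ and $\gamma'$. The $j$-th term of \eqref{nonzero} is $\pm1$ if the edge dual to $\alpha_j$
lies in $u\cap v$, and is $0$ otherwise. As $u\cap v$ is connected and contains an edge, the nonzero
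terms all have the same sign and there is at least one of them. This proves \eqref{nonzero}.
\smallskip

\noindent\emph{Step 3: intersection numbers.}
For curves $\delta,\varepsilon$, let $J(\delta,\varepsilon)\subset\Z$ be the set of all numbers
$\langle\delta',\varepsilon'\rangle$, where $\delta',\varepsilon'$ are lifts of $\delta,\varepsilon$ to
$S'$. These sets have the following properties.
\begin{enumerate}
\item[(a)] The elements of $J(\delta,\varepsilon)$ have absolute value at most
$\deg(S'/S)\cdot i(\delta,\varepsilon)$.
\item[(b)] Put $c=\langle\beta',\gamma'\rangle$. Then $c+mq\in J(\tau_\alpha^{kq}\beta,\gamma)$ for all
$q\in\Z$.
\item[(c)] For each $N\geq1$, there is a geometric level $\G_K$ such that the image of
$J(\delta,\varepsilon)$ in $\Z/N$ depends only on the orbits $\G_K\delta$ and $\G_K\varepsilon$.
\end{enumerate}
Item (a) is clear. For (b), note that $\tau_\alpha^k$ lifts to the product of the twists about the
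$\alpha_j$. With the appropriate sign convention, the $q$-th power of this product sends the homology
class of $\beta'$ to $\beta'+q\sum_j\langle\beta',\alpha_j\rangle\alpha_j$.

For (c), take $K$ inside the kernel of $\pi_1(S')\to H_1(S',\Z/N)$. The lifts of $\delta$ are represented
by the elements $x^e$, where $x\in\Pi$ represents $\delta$ with either orientation and $e\geq1$ is
minimal such that $x^e\in\pi_1(S')$. Their classes in $H_1(S',\Z/N)$ depend only on the conjugacy
classes of $\delta^{\pm1}$ in $\Pi/K$, and these are preserved by $\G_K$.

Suppose now that $(\tau_\alpha^{kb}\beta,\gamma)=(h\delta,h\varepsilon)$, and put
$B=\deg(S'/S)\cdot i(\delta,\varepsilon)$. Fix $N$ and take $K$ as in (c). Choose $f\in\G$ with the same
image as $h$ in $\G/\G_K$, and $q\in\Z$ congruent to $b$ modulo $N\cdot[\G:\G_K]$. Then
$\tau_\alpha^{kq}\beta\in\G_Kf\delta$ and $\gamma\in\G_Kf\varepsilon$. By (b) and (c), $c+mb$ is congruent
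modulo $N$ to an element of $J(f\delta,f\varepsilon)$. By (a), this element lies in $[-B,B]$, since
$i(f\delta,f\varepsilon)=i(\delta,\varepsilon)$.

The bound $B$ does not depend on $N$, and finite subsets of $\ZZ$ are closed. Hence $c+mb\in\Z$, and so
$mb\in\Z\cap m\ZZ=m\Z$. As $\ZZ$ is torsion free and $m\neq0$, it follows that $b\in\Z$.
\end{proof}

\begin{corollary}\label{separation}\leavevmode
\begin{enumerate}
\item The maps $\cL\to\kL$ and $\cP\to\kP$ are injective, and every vertex of $\kC_P$ has exactly $d$
curves.
\item No vertex of $\kC_P$ contains two curves of $\cL$ which cross.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\beta$ crosses $\alpha$, then $\tau_\alpha$ does not fix the image of $\beta$ in $\kL$. Otherwise,
the pair $(\tau_\alpha^a\beta,\beta)$ would be integral for all $a\in\ZZ$, contrary to
Proposition~\ref{twisting}.
\smallskip

\noindent
(1): Given distinct curves $\beta,\beta'$, there is a curve $\alpha$ which crosses $\beta$ but not
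$\beta'$. Then $\tau_\alpha$ fixes the image of $\beta'$ but not that of $\beta$. So $\cL\to\kL$ is
injective, and the other claims follow.
\smallskip

\noindent
(2): If $\alpha=h\alpha_0$ and $\beta=h\beta_0$, with $\alpha_0,\beta_0$ in the same pants
decomposition, then $\tau_\alpha=h\tau_{\alpha_0}h^{-1}$ by \eqref{conjugation}, and this element fixes
$\beta$. So $\beta$ does not cross $\alpha$.
\end{proof}

From now on, we regard $\cL$ as a subset of $\kL$ and $C_P$ as a subgraph of $\kC_P$. Their elements
will be called \emph{discrete}.

\section{Farey subgraphs of the procongruence pants graph}\label{leaves}

\subsection{Leaves}
We work with the translates of the Farey subgraphs, rather than with their closures.

\begin{definition}
A \emph{leaf} of $\kC_P$ is a subgraph of the form $hF_\sigma$, with $h\in\kG$. It is \emph{discrete} if
it is a Farey subgraph of $C_P$. Two vertices, possibly equal, are \emph{aligned} if they lie on a
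common leaf.
\end{definition}

Every edge lies in a leaf. If $v$ and $w$ are aligned, then one element of $\kG$ makes them both
discrete. Hence they share at least $d-1$ curves, and every pair $(x,y)$ with $x\in v$ and $y\in w$ is
integral.

\begin{lemma}\label{star}
The leaves through a discrete vertex $P$ are the graphs $\tau_\alpha^aF(P,\alpha)$, for $\alpha\in P$
and $a\in\ZZ$.
\end{lemma}

\begin{proof}
Let $P=hP_0$, with $P_0$ a vertex of $F_\sigma$, and write $h$ as in \eqref{stabilizer}. Then
$fF_\sigma=F(P,\alpha)$ for some $\alpha\in P$. The twists about the other curves of $P$ fix this graph
pointwise, and so do their profinite powers. Hence $hF_\sigma=\tau_\alpha^{a_\alpha}F(P,\alpha)$.
\end{proof}

\subsection{Short cycles}
The next lemma shows that a triangle, square or pentagon of leaves leaves no room for a nonintegral
twist.

\begin{lemma}\label{cycles}
Let $P$ and $Q$ be discrete vertices, let $L$ be a leaf through $P$, and let $v\neq P$ be a vertex of
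$L$. Assume that one of the following conditions holds:
\begin{enumerate}
\item $|P\ssm Q|=1$ and $v$ is aligned with $Q$;
\item $|P\ssm Q|=2$ and some vertex $w$ is aligned with both $v$ and $Q$.
\end{enumerate}
Then $L$ is discrete.
\end{lemma}

\begin{proof}
By Lemma~\ref{star}, we have $L=\tau_\alpha^aF(P,\alpha)$. So $\alpha\notin v$, and the curves of $v$ are
those of $P\ssm\{\alpha\}$ together with $x=\tau_\alpha^a\beta$, where $\beta$ is a discrete curve which
crosses $\alpha$.

Put $j=|P\ssm Q|$. By maximality of pants decompositions, each curve of $P\ssm Q$ crosses a curve of
$Q\ssm P$, and conversely. Since $j\leq2$, we can then write $P\ssm Q=\{\alpha_1,\dots,\alpha_j\}$ and
$Q\ssm P=\{\gamma_1,\dots,\gamma_j\}$, where $\gamma_i$ crosses $\alpha_i$ for each $i$.

Suppose that $\alpha\in Q$. Then $v$ contains all the $\alpha_i$ and so, by
Corollary~\ref{separation}, none of the $\gamma_i$. Thus $v$ misses the $j+1$ curves
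$\alpha,\gamma_1,\dots,\gamma_j$ of $Q$. This is impossible, because either hypothesis implies that $v$
and $Q$ share at least $d-j$ curves. So we may assume that $\alpha=\alpha_1$.

We claim that $(x,\gamma_1)$ is integral. In case (1), this holds because $v$ and $Q$ are aligned. In
case (2), the vertex $w$ cannot contain both $\alpha_2$ and $\gamma_2$. If $\alpha_2\notin w$, then $w$
contains all other curves of $v$, in particular $x$, and the claim follows since $w$ is aligned with
$Q$. If $\gamma_2\notin w$, then $w$ contains $\gamma_1$, and the claim follows since $w$ is aligned
with $v$.

Proposition~\ref{twisting} now gives $a\in\Z$, and so $L=F(P,\alpha)$.
\end{proof}

\begin{proposition}\label{permute}
Every automorphism of $\kC_P$ permutes the leaves.
\end{proposition}

\begin{proof}
Let $F$ be a leaf and $e$ an edge of $F$. We claim that $F$ is the only leaf containing $e$, and that
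$F$ contains every triangle of $\kC_P$ which contains $e$. After translating, we may assume that $F$ is
discrete. Let $P$ and $Q$ be the endpoints of $e$.

By (1) of Lemma~\ref{cycles}, with $v=Q$, any leaf containing $e$ is discrete, hence equal to $F$. If
$\{P,Q,v\}$ is a triangle, the same lemma shows that any leaf containing one of the edges $\{P,v\}$,
$\{Q,v\}$ is discrete. So the triangle lies in $C_P$, and therefore in $F$.

By Section~\ref{farey}, it follows that two edges lie in the same leaf if and only if they are joined by
a chain of triangles of $\kC_P$ in which consecutive triangles share an edge. This condition is
invariant under automorphisms.
\end{proof}

\section{Automorphisms of the procongruence pants graph}\label{automorphisms}
The reduction to Margalit's theorem is provided by:

\begin{theorem}\label{descent}\leavevmode
\begin{enumerate}
\item For every $\phi\in\Aut(\kC_P)$, there is an $h\in\kG$ such that $h\circ\phi$ restricts to an
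automorphism of $C_P$.
\item If $h\in\kG$ sends all discrete vertices to discrete vertices, then $h\in\G$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{descent}}
Let us say that a discrete vertex $P$ is \emph{good for $\phi$} if $\phi$ sends the $d$ discrete leaves
through $P$ to discrete leaves.

\begin{lemma}\label{normalization}
Given $\phi\in\Aut(\kC_P)$ and a discrete vertex $P$, there is an $h\in\kG$ such that $P$ is good for
$h\circ\phi$.
\end{lemma}

\begin{proof}
After composing with an element of $\kG$, we may assume that $P^*:=\phi(P)$ is discrete. By
Proposition~\ref{permute} and Lemma~\ref{star}, for each $\alpha\in P$ there are $\alpha^*\in P^*$ and
$a_\alpha\in\ZZ$ such that
\[\phi(F(P,\alpha))=\tau_{\alpha^*}^{a_\alpha}F(P^*,\alpha^*).\]

The closure of the right hand side is that of $F(P^*,\alpha^*)$, because $\tau_{\alpha^*}$ preserves the
latter graph. On the other hand, for $\alpha\neq\beta$, the closures of $F(P,\alpha)$ and $F(P,\beta)$
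are distinct, since $\tau_\alpha$ fixes pointwise the second but not the first. As $\phi$ is a
homeomorphism, the curves $\alpha^*$ are therefore pairwise distinct. The element
$\prod_{\alpha\in P}\tau_{\alpha^*}^{-a_\alpha}$ then sends each $\phi(F(P,\alpha))$ to
$F(P^*,\alpha^*)$.
\end{proof}

\begin{lemma}\label{propagation}
If one vertex of a Farey subgraph $F_\sigma$ is good for $\phi$, then all of them are.
\end{lemma}

\begin{proof}
By hypothesis, $\phi(F_\sigma)$ is discrete. The other discrete leaves through a vertex $P$ of
$F_\sigma$ are the $F(P,\alpha)$, for $\alpha\in\sigma$. Fix such an $\alpha$. By Lemma~\ref{pentagons},
it is enough to show that, if $P,P'$ are $\alpha$-linked and $\phi(F(P,\alpha))$ is discrete, then
$\phi(F(P',\alpha))$ is discrete.

Let $Q,Q',R$ be as in Definition~\ref{linked}. The vertices $\phi(P')$ and $\phi(Q)$ are different from
$\phi(P)$ and lie on the two distinct discrete leaves $\phi(F_\sigma)$ and $\phi(F(P,\alpha))$ through
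$\phi(P)$. They are thus discrete, and are obtained from $\phi(P)$ by replacing two different curves.
Hence $|\phi(P')\ssm\phi(Q)|=2$.

The leaf $\phi(F(P',\alpha))$ contains $\phi(P')$ and $\phi(Q')\neq\phi(P')$. By
Proposition~\ref{permute}, the vertex $\phi(R)$ is aligned with both $\phi(Q')$ and $\phi(Q)$. So this
leaf is discrete, by (2) of Lemma~\ref{cycles}.
\end{proof}

We can now prove item (1) of Theorem~\ref{descent}. By Lemma~\ref{normalization}, we may assume that one
vertex is good for $\phi$. Since $C_P$ is connected, Lemma~\ref{propagation} implies that all its
vertices are good. So $\phi$ embeds $C_P$ in itself and maps the $d$ Farey subgraphs through any vertex
$P$ onto the $d$ Farey subgraphs through $\phi(P)$. The image then contains, with each of its vertices,
all edges of $C_P$ at that vertex. By connectedness again, the image is all of $C_P$.

For item (2), fix a discrete vertex $P_0$, put $P=hP_0$ and write $h=tf$ as in \eqref{stabilizer}, with
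$t=\prod_{\alpha\in P}\tau_\alpha^{a_\alpha}$. Then $t$ also sends discrete vertices to discrete
vertices. Given $\alpha\in P$, let $Q\neq P$ be a vertex of $F(P,\alpha)$ and let $\beta$ be its curve
which crosses $\alpha$. The curve $t\beta=\tau_\alpha^{a_\alpha}\beta$ of $tQ$ is discrete, so that the
pair $(\tau_\alpha^{a_\alpha}\beta,\beta)$ is integral. By Proposition~\ref{twisting}, we have
$a_\alpha\in\Z$. Hence $h\in\G$. \qed

\subsection{Proof of Theorem~B}\label{proofB}
Let $\phi\in\Aut(\kC_P)$. By (1) of Theorem~\ref{descent} and Margalit's theorem, there are $h\in\kG$
and $f\in\Map(S)$ such that $h\circ\phi$ agrees with $f$ on $C_P$. Since $\cP$ is dense in $\kP$, we have
$\phi=h^{-1}\circ f$. In particular, the image $G$ of $\kG$ is normal in $\Aut(\kC_P)$, and $\Map(S)$
surjects onto $\Aut(\kC_P)/G$.

Suppose that $h\in\kG$ and $f\in\Map(S)$ induce the same automorphism. By (2) of Theorem~\ref{descent},
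we have $h\in\G$, and then $h^{-1}f\in Z(\G)$ by (2) of Theorem~\ref{classical}. Thus $f\in\G$, which
shows that
\[\Aut(\kC_P)/G\cong\Map(S)/\G\cong\{\pm1\}.\]
Taking $f=1$, we see that the kernel of the action of $\kG$ is contained in $Z(\G)$. Conversely,
$Z(\G)$ acts trivially on $C_P$, and so on $\kC_P$ by density.

As noted in Section~\ref{levels}, the argument covers both completions. \qed

\subsection{Conclusion of the proof of Theorem~A}
Here $\kG$ is the procongruence completion. Let $\Out^{\mathrm C}(\widehat\Pi)$ be the group of outer
automorphisms of $\widehat\Pi$ which permute the conjugacy classes of the procyclic subgroups generated
by loops around the punctures. It contains $\kG$.

By Theorem~D in \cite{HM}, for $d(S)>1$, the centralizer of the pure mapping class group in
$\Out^{\mathrm C}(\widehat\Pi)$ has order $2$ if $S=S_{1,2}$ or $S_{2,0}$, and is trivial otherwise
(cf.\ also Corollary~6.2 in \cite{B}). This centralizer contains $Z(\kG)$, which in turn contains
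$Z(\G)$. Comparing orders, we get $Z(\kG)=Z(\G)$. So Theorem~B yields the short exact sequence:
\[1\to\Inn(\kG)\to\Aut(\kC_P)\stackrel{\chi}{\to}\{\pm1\}\to1.\]
Composing $\chi$ with the diagonal embedding $\{\pm1\}\hookrightarrow\prod_{O(S)}\{\pm1\}$, we obtain
the sequence of Theorem~A.

This is the same homomorphism as in \cite{BF1}, where the signs record the effect of an automorphism on
the orientations which the Farey subgraphs and their closures inherit from $S$. Indeed, an element of
$\kG$ preserves all these orientations, and an element of $\Map(S)\ssm\G$ reverses all of them. Finally,
both $\kG$ and $\Map(S)$ preserve the set of separating curves in $\kL$. Hence, for $S=S_{1,2}$, the
subgroup considered in \cite{BF1} is the whole of $\Aut(\kC_P)$. \qed

\end{document}
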